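# Unitarity bounds on the radiative $\phi\to K^0\overline K^0\gamma$ decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the decay $\phi\to K^0\overline K^0\gamma$ in the charged-kaon loop mechanism without using any mass, width or coupling of the $f_0(980)$ and $a_0(980)$. For every unitary $K\overline K$ amplitude the branching ratio is below $5.8\times10^{-7}$. Its part with $E_\gamma<E_c\le10$ MeV is below $7.8\times10^{-9}\,(E_c/10\ {\rm MeV})^4$, with a constant that is optimal to within 4%. For the photon energies accepted in kaon interferometry this gives $2.0\times10^{-9}$, about ten times below the experimental limit on the decay. We also derive a sharp lower bound on the spectrum in terms of the $\pi\pi\gamma$ and $\pi^0\eta\gamma$ spectra, keeping the two kaon thresholds distinct.

## I. Introduction

The decay $\phi\to K^0\overline K^0\gamma$ is of interest for two reasons. It measures the difference between the isoscalar and isovector $K\overline K$ interactions near threshold, where the $f_0(980)$ and $a_0(980)$ lie. It also leaves the kaon pair in a C-even state, so that it contaminates the C-odd pairs from $\phi\to K^0\overline K^0$ whenever the photon is missed. These pairs are used to test CP, CPT and quantum coherence [1,2]. For CP studies a branching ratio of $10^{-6}$ is the customary level of concern [3].

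Achasov and Ivanchenko [4] described the decay by a charged-kaon loop coupled to the two scalars and found $B(\phi\to K^0\overline K^0\gamma)=1.3\times10^{-8}$. Bramon et al. [5] obtained $7.6\times10^{-9}$ from chiral loops. Close et al. [6] compared several models of the scalars and concluded that the branching ratio is at most of order $10^{-7}$. Oller [7] wrote the amplitude as a loop function times the on-shell unitarized chiral amplitude and found $5\times10^{-8}$. Escribano [8] found $7.5\times10^{-8}$ in the linear sigma model. Gokalp et al. [3] used the scalar parameters of several experimental fits and obtained values from $1.25\times10^{-8}$ to $1.35\times10^{-7}$. From these examples they concluded that the background is harmless.

The KLOE Collaboration later set the limit $B<1.9\times10^{-8}$ at 90% confidence level [9]. It also noted that its own scalar couplings allow values from $0.4\times10^{-8}$ to $6.8\times10^{-8}$. Leśniak et al. [10], whose work is the closest to ours, formulated the kaon-loop mechanism for a general $K\overline K$ amplitude and evaluated it for particular interactions. Dispersive treatments now exist for the companion decays into $\pi^0\eta\gamma$ [11] and $\pi^0\pi^0\gamma$ [12].

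Two gaps remain. First, each prediction depends on a chosen amplitude and on a cancellation between the two isospins. Second, the experimental search does not cover the photons that cause the background. It required $M_{KK}<1010$ MeV, that is $E_\gamma>9.4$ MeV, and assumed a spectral shape for the rest [9]. The interferometry analysis requires $(E_{\rm miss}^2+|\vec p_{\rm miss}|^2)^{1/2}<10$ MeV, that is $E_\gamma<7.1$ MeV [2]. Apart from resolution effects the two regions are disjoint.

In this work we keep the kaon-loop mechanism and replace the model of the scalars by unitarity. We obtain upper bounds that hold for any number of resonances and any nonresonant interaction. The $E_\gamma^3$ fall of the soft spectrum is well known, and we determine its largest possible coefficient. Adding isospin symmetry, we then find exactly which $K^0\overline K^0\gamma$ rates are compatible with given $\pi\pi\gamma$ and $\pi^0\eta\gamma$ rates at each photon energy. To our knowledge these bounds are new.

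## II. Formalism

In the kaon-loop mechanism the amplitude for $\phi\to X\gamma$, with $X$ an S-wave hadronic state, is [3,6,7]

$$
{\cal M}=-\frac{e\,g_{\phi KK}}{2\pi^2 i\,M_{K^+}^2}\,\big[(p\cdot k)(\epsilon\cdot u)-(p\cdot\epsilon)(k\cdot u)\big]\,I(a,b)\,T(K^+K^-\to X). \tag{1}
$$

Here $(p,u)$ and $(k,\epsilon)$ are the momenta and polarizations of the $\phi$ and the photon, $a=M_\phi^2/M_{K^+}^2$ and $b=M_X^2/M_{K^+}^2$. Equation (1) is our dynamical assumption, and the on-shell amplitude $T$ is left arbitrary.

We label $K^+K^-$ by $c$ and $K^0\overline K^0$ by $n$, and use the variable

$$
y=a-b=\frac{2aE_\gamma}{M_\phi},\qquad 0<y<Y=a-\frac{4M_{K^0}^2}{M_{K^+}^2}.
$$

With $\beta(x)=\sqrt{1-4/x}$, the kaon velocities in the rest frame of $X$ are $\beta_c=\beta(b)$ and $\beta_n=\sqrt{(Y-y)/b}$. We write $v=\beta(a)$ and $r=\beta_n/\beta_c<1$. The loop function is [6]

$$
I=\frac1{2y}-\frac2{y^2}\,[f(b)-f(a)]+\frac a{y^2}\,[g(b)-g(a)], \tag{2}
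$$

$$
f(x)=\frac{\Lambda^2}4,\qquad g(x)=\frac{\beta\Lambda}2,\qquad \Lambda(x)=\ln\frac{1+\beta}{1-\beta}-i\pi .
$$

Since $M_{K^0}>M_{K^+}$, the $K^+K^-$ channel is open over the whole $K^0\overline K^0\gamma$ spectrum. The last factor in Eq. (1) is therefore a physical scattering amplitude. Put $t=T/16\pi$ and $S=1+2i\sqrt\rho\,t\sqrt\rho$, where $\rho$ is the diagonal matrix of phase-space factors, with $\rho_c=\beta_c$ and $\rho_n=\beta_n$. The probabilities $P_X=|S_{Xc}|^2$ sum to one. In particular,

$$
P_n=4\beta_c\beta_n|t_{nc}|^2\le1 . \tag{3}
$$

Averaging over $\phi$ spins and summing over photon polarizations turns the squared bracket in Eq. (1) into $\frac23(p\cdot k)^2$, where $p\cdot k=M_{K^+}^2y/2$. Hence

$$
\overline{|{\cal M}|^2}=\frac{\alpha g_{\phi KK}^2}{6\pi^3}\,y^2|I|^2|T|^2 .
$$

The Dalitz density is $d\Gamma/dE_\gamma dE_1=\overline{|{\cal M}|^2}/(64\pi^3M_\phi)$, and the kaon energy $E_1$ covers an interval of length $E_\gamma\beta_n$. We eliminate $T$ with Eq. (3) and the coupling with $\Gamma(\phi\to K^+K^-)=g_{\phi KK}^2M_\phi v^3/48\pi$. The result is

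$$
\frac{dB_X}{dy}=C\,y^3G(y)\,P_X,\qquad G=\frac{|I|^2}{\beta_c},\qquad C=\frac{2\alpha\,B(\phi\to K^+K^-)}{\pi^3a^2v^3}. \tag{4}
$$

This holds for every $X\ne c$, because the phase space of $X$ enters the rate and $P_X$ in the same way. We write $B$ for the branching ratio with $X=n$.

We next bound the integral of $y^3G$ in closed form. From $\Lambda'=1/(x\beta)$ and $\beta'=2/(x^2\beta)$ we have

$$
g'=\frac{\Lambda}{x^2\beta}+\frac1{2x},\qquad \frac12+2f'=xg' .
$$

Equation (2) then reads $y^2I=-\int_b^a(a-x)g'(x)\,dx$. Setting $x=a-\tau y$ gives

$$
\begin{aligned}
{\rm Im}\,I&=\pi\int_0^1\frac{\tau\,d\tau}{x^{3/2}(x-4)^{1/2}},\\
-{\rm Re}\,I&=\int_0^1\frac{\tau\,d\tau}{x}\left[\frac12+\int_0^1\frac{2\,dw}{x(1-w^2)+4w^2}\right].
\end{aligned} \tag{5}
$$

Each factor in the integrands has a power series in $y$ with nonnegative coefficients, convergent for $y<a-4$. The same is true of $1/\beta_c=[1-4/(a-y)]^{-1/2}$. All derivatives of $|I|^2$ and of $G$ are therefore nonnegative on $[0,Y]$.

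Fix $y_c\le Y$. Let $Q$ be the quadratic that equals $G$ at $y_c$ and is tangent to it at $2y_c/3$. For $0\le y\le y_c$ the interpolation remainder is

$$
G-Q=\tfrac16\,G'''(\xi)\,(y-2y_c/3)^2(y-y_c)\le0 .
$$

The Radau rule $\int_0^{y_c}y^3Q\,dy=y_c^4\,[3Q(2y_c/3)+2Q(y_c)]/20$ is exact for quadratics, as one checks on $1$, $y$ and $y^2$. Together with Eqs. (3) and (4) this proves

$$
B(E_\gamma<E_c)\le\frac{C\,y_c^4}{20}\,\big[3G(2y_c/3)+2G(y_c)\big],\qquad y_c=\frac{2aE_c}{M_\phi}. \tag{6}
$$

Isospin symmetry has not been used so far.

To obtain a lower bound we follow the prescription of Dalitz and Tuan [13]. We write $t=i(iK^{-1}+\rho)^{-1}$ with a real, symmetric, isospin-conserving matrix $K$, and let isospin be broken only by $\beta_c\ne\beta_n$. The energy dependence of $K$ is arbitrary, and singular cases are understood as limits. In the isospin basis $j=0,1$ the kaon states are $e_{c,n}=(1,\pm1)/\sqrt2$.

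Let $(\psi,\chi)$ be the kaonic and nonkaonic components of $(iK^{-1}+\rho)^{-1}e_c$. The nonkaonic rows of this linear system make $\chi_j$ proportional to $\psi_j$. Eliminating $\chi$ leaves

$$
(Z+\hat\beta)\psi=e_c,\qquad Z={\rm diag}(z_0,z_1),\qquad \hat\beta=\beta_ce_ce_c^T+\beta_ne_ne_n^T .
$$

Each isospin block of $iK^{-1}$ is anti-Hermitian, so ${\rm Re}\,z_j\,|\psi_j|^2=\chi_j^\dagger\rho\chi_j$. It follows that ${\rm Re}\,z_j\ge0$, and that the probability of a transition to nonkaonic states of isospin $j$ is $P_j=4\beta_c\,{\rm Re}\,z_j\,|\psi_j|^2$. In practice these states are $\pi\pi$ for $j=0$ and $\pi^0\eta$ for $j=1$.

With $\bar\beta=(\beta_c+\beta_n)/2$, the solution is

$$
\psi=\frac{(z_1+\beta_n,\ z_0+\beta_n)}{\sqrt2\,D},\qquad D=\det(Z+\hat\beta)=z_0z_1+\bar\beta(z_0+z_1)+\beta_c\beta_n ,
$$

and $t_{nc}=ie_n^T\psi$ gives

$$
P_n=\frac{\beta_c\beta_n|z_0-z_1|^2}{|D|^2}. \tag{7}
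$$

Now define

$$
s_j=\frac{z_j-\beta_n}{z_j+\beta_n},\qquad \bar s=\frac{s_0+s_1}2,\qquad N=1+r-(1-r)\bar s .
$$

Each $s_j$ ranges over the unit disc, and $D=(z_0+\beta_n)(z_1+\beta_n)N/2r$. Substitution gives

$$
P_j=\frac{2r(1-|s_j|^2)}{|N|^2},\qquad P_n=\frac{r|s_0-s_1|^2}{|N|^2},\qquad S_{cc}=\frac{(1+r)\bar s-(1-r)}N . \tag{8}
$$

These expressions satisfy $|S_{cc}|^2=1-P_0-P_1-P_n$ identically. They also imply

$$
P_1-P_0=\frac{4r\,{\rm Re}[\bar s^*(s_0-s_1)]}{|N|^2},\qquad \frac{4r\bar s}N=(1+r)S_{cc}+1-r . \tag{9}
$$

Thus $|P_0-P_1|\le|(1+r)S_{cc}+1-r|\sqrt{P_n/r}$, and the triangle inequality gives

$$
r\,(P_0-P_1)^2\le P_n\Big[(1+r)\sqrt{1-P_0-P_1-P_n}+1-r\Big]^2 . \tag{10}
$$

For $r=1$ this reduces to the usual isospin triangle inequality.

At a given energy no stronger restriction exists. To see this, take nonnegative $P_0,P_1,P_n$ with sum $1-\eta^2$, $\eta\ge0$, that satisfy Eq. (10). Choose

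$$
\bar s=\frac{(1+r)\eta+1-r}{1+r+(1-r)\eta},
$$

so that $S_{cc}=\eta$, and choose $|s_0-s_1|=N\sqrt{P_n/r}$. By Eq. (10) the phase of $s_0-s_1$ can be adjusted to reproduce $P_1-P_0$ in Eq. (9). The identity below Eq. (8) then reproduces $P_0+P_1$. Finally $P_j\ge0$ gives $|s_j|\le1$, so the amplitude is admissible.

We shall also use the scattering-length approximation, in which $z_0$ and $z_1$ are constant. The matrix $Z+\hat\beta$ has a positive Hermitian part, and so does its inverse. Therefore

$$
\frac{\partial\ln|D|}{\partial\beta_i}={\rm Re}\;e_i^T(Z+\hat\beta)^{-1}e_i\ge0,\qquad i=c,n .
$$

Both velocities decrease with $y$, so $1/|D|^2$ is nondecreasing in $y$. Define $J(y_c)=\int_0^{y_c}y^3|I|^2\beta_n\,dy$. By Eqs. (4) and (7), $dB=C|z_0-z_1|^2\,dJ/|D|^2$. Comparing $1/|D|^2$ with its value at $y_c$, and then with its value at $y=0$, gives

$$
\frac{B(E_\gamma<E_c)}B\le\frac{J(y_c)}{J(Y)},\qquad B\ge C\,J(Y)\,\frac{|z_0-z_1|^2}{|D(y=0)|^2}. \tag{11}
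$$

## III. Results and Discussion

We use $M_\phi=1019.461$ MeV, $M_{K^+}=493.677$ MeV and $M_{K^0}=497.611$ MeV [14]. Then $a=4.26438$, $v=0.24899$ and $Y=0.20037$. For upper bounds we round $B(\phi\to K^+K^-)$ up to 0.50, which gives $C=8.384\times10^{-4}$. The only further inputs are the values of the loop function in Table I, which follow from Eq. (2) or Eq. (5).

**Table I.** The loop function at the points needed in Eq. (6).

| $E_\gamma$ (MeV) | $y$ | $\beta_c$ | ${\rm Im}\,I$ | $-{\rm Re}\,I$ | $G$ |
|---|---|---|---|---|---|
| 0 | 0 | 0.2490 | 0.3469 | 0.1148 | 0.536 |
| 6.67 | 0.05577 | 0.2226 | 0.3797 | 0.1161 | 0.708 |
| 10 | 0.08366 | 0.2079 | 0.3998 | 0.1168 | 0.834 |
| 15.97 | $2Y/3$ | 0.1779 | 0.4453 | 0.1181 | 1.193 |
| 23.95 | $Y$ | 0.1255 | 0.5449 | 0.1198 | 2.480 |

Taking $y_c=Y$ in Eq. (6), we find

$$
B(\phi\to K^0\overline K^0\gamma)<5.8\times10^{-7}. \tag{12}
$$

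The level $10^{-6}$ thus cannot be reached by any unitary amplitude. This proves in general what Ref. [3] found for six sets of parameters.

The bound also covers the sum of two unmixed resonances used there, provided each width contains that resonance's own $K\overline K$ coupling. That amplitude has the form $t_{nc}=(t_0-t_1)/2$ with $t_j=i/(z_j+\bar\beta)$ and ${\rm Re}\,z_j\ge0$. Both $\bar\beta t_j$ lie in one disc of unit diameter, so $P_n\le\beta_c\beta_n/\bar\beta^2\le1$.

For $E_c=10$ MeV, Eq. (6) gives $7.79\times10^{-9}$. Since $G$ is increasing, we obtain our main result,

$$
B(E_\gamma<E_c)<7.8\times10^{-9}\left(\frac{E_c}{10\ {\rm MeV}}\right)^4,\qquad E_c\le10\ {\rm MeV}. \tag{13}
$$

This covers the whole region left out of the KLOE search. For the interferometry selection of Ref. [2] we have $E_c=10/\sqrt2$ MeV, and

$$
B(E_\gamma<E_c)<2.0\times10^{-9},\qquad \frac{B(E_\gamma<E_c)}{B(\phi\to K_SK_L)}<6\times10^{-9}. \tag{14}
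$$

The first number is about ten times smaller than the limit of Ref. [9], and it requires no assumption about the shape of the spectrum. It refers to the true photon energy. Detector resolution can be included by folding the acceptance with Eq. (4) at $P_n=1$.

The constant in Eq. (13) is nearly optimal. Take constant $z_0=-z_1=i\lambda$, which describes real scattering lengths of opposite sign. Equation (7) becomes

$$
P_n=\frac{4\lambda^2\beta_c\beta_n}{(\lambda^2+\beta_c\beta_n)^2}.
$$

Below 10 MeV the product $\beta_c\beta_n$ lies between 0.0347 and 0.0540, so $\lambda^2=0.0433$ gives $P_n>0.987$ throughout. Jensen's inequality and the convexity of $G$ give

$$
\frac4{y_c^4}\int_0^{y_c}y^3G\,dy\ \ge\ G(4y_c/5)\ \ge\ \tfrac65G(2y_c/3)-\tfrac15G(0)>0.742 .
$$

This amplitude therefore has $B(E_\gamma<10\ {\rm MeV})>7.5\times10^{-9}$, within 4% of the bound.

We turn to lower bounds. By Eq. (4), the scalar parts $dB_0/dy$ and $dB_1/dy$ of the $\pi\pi\gamma$ and $\pi^0\eta\gamma$ spectra measure $P_0$ and $P_1$. Equation (10) is thus a sharp relation among three measurable spectra, with no free parameter. Its bracket is at most 2, so $\sqrt r\,|P_0-P_1|\le2\sqrt{P_n}$. We integrate this with the weight $Cy^3G$, whose total is bounded by the number in Eq. (12). The Cauchy–Schwarz inequality then gives

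$$
B(\phi\to K^0\overline K^0\gamma)\ge\frac1{2.4\times10^{-6}}\left[\int_0^Ydy\,\sqrt r\,\left|\frac{dB_0}{dy}-\frac{dB_1}{dy}\right|\right]^2 . \tag{15}
$$

The $f_0$ and $a_0$ contributions can therefore cancel completely only where the two companion spectra coincide. Evaluating Eq. (15) requires those spectra above 995 MeV, unfolded and with nonscalar contributions removed. We do not attempt that here.

In the scattering-length approximation the KLOE limit can be used as well. We have $\beta_n\ge\sqrt{(Y-y)/a}$, and the weight $y^3\sqrt{Y-y}$ has mean $8Y/11>2Y/3$. Since $|I|^2$ is convex and increasing, Jensen's inequality gives

$$
J(Y)\ge\frac{32}{315}\,\frac{Y^{9/2}}{\sqrt a}\,|I|^2_{y=2Y/3}>7.5\times10^{-6}.
$$

For $E_c=10/\sqrt2$ MeV we have $|I|^2<0.174$ and $\beta_n<0.217$, so $J(y_c)<1.16\times10^{-7}$. By Eq. (11), less than 1.55% of the decays then pass the interferometry cut, whatever the scattering lengths are. In this approximation the KLOE limit lowers the first bound in Eq. (14) to $3\times10^{-10}$.

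The second inequality in Eq. (11) constrains the scattering lengths themselves. Let $A_j=-i/z_j$ be their values in units of $1/M_K$, in the convention ${\rm Im}\,A_j\le0$. With $B(\phi\to K^+K^-)$ rounded down to 0.49, we find

$$
B>6.1\times10^{-9}\,R^2,\qquad R=\frac{|A_0-A_1|}{|1+0.233\,i\,(A_0+A_1)-0.054\,A_0A_1|}. \tag{16}
$$

The KLOE limit requires $R<1.8$. Table II applies this test to three sets used in calculations of the $K^+K^-$ atom [15,16]. The leading-order set passes. The two one-loop sets fail, so they can agree with KLOE only through effective-range terms or corrections to Eq. (1).

**Table II.** Lower bounds from Eq. (16), with effective ranges neglected.

| Input | $A_0$ | $A_1$ | $R$ | $B$ exceeds |
|---|---|---|---|---|
| Leading order [15] | $3.530-2.077i$ | $1.651-1.416i$ | 0.85 | $4.3\times10^{-9}$ |
| IAM I [16] | $9.276-3.893i$ | $-1.099-1.917i$ | 2.50 | $3.8\times10^{-8}$ |
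| Fit 2 [16] | $4.905-13.590i$ | $-1.100-1.513i$ | 2.27 | $3.1\times10^{-8}$ |

Finally we consider departures from Eq. (1). It omits Coulomb corrections, which are of higher order in $\alpha$. It also omits off-shell structure [6,10], left-hand cuts of $T$ [11] and contact $\phi K\overline K\gamma$ vertices [17]. Additional S-wave sources of kaon pairs can be included by the replacement

$$
I\,t_{nc}\to(I+\kappa_c)\,t_{nc}+\kappa_n\,t_{nn}.
$$

The factor $|I|^2P_n$ in Eq. (4) then becomes $|(I+\kappa_c)S_{nc}+\kappa_n(S_{nn}-1)/\sqrt r|^2$. Suppose that $|\kappa_c|,|\kappa_n|\le\varepsilon|I|$. Since $|S_{nc}|^2+|S_{nn}|^2\le1$, the Cauchy–Schwarz inequality shows that the upper bound on the spectrum grows at most by the factor

$$
\Big[\sqrt{(1+\varepsilon)^2+\varepsilon^2/r}+\varepsilon/\sqrt r\Big]^2 .
$$

Below 10 MeV we have $r>0.80$, so this factor is less than 3.1 for $\varepsilon=1/3$ and less than 12 for $\varepsilon=1$. Even sources as large as the loop itself would leave the branching ratio in Eq. (14) below $2.4\times10^{-8}$.

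We have not obtained a new central value for the total branching ratio, and for that quantity the KLOE limit remains stronger than Eq. (12). The improvement lies in the soft region, which that search did not cover and which alone contaminates the interferometry sample. There, within the kaon-loop mechanism, unitarity limits the radiative C-even admixture to six parts in $10^9$, whatever the nature of the $f_0(980)$ and $a_0(980)$.
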